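\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\git}{/\!\!/}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[A normal form at diagonal representations of knot groups]{A normal form for the $\SL(n,\C)$ representation variety of a knot group at a diagonal representation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ben Abdelghani and Heusener on the deformations of certain diagonal representations of a knot group into $\SL(n,\C)$. We show that, in suitable holomorphic coordinates at such a representation, the representation scheme has the equations $x_if_i=y_if_i=0$, $1\le i\le n-1$. The proof uses the implicit function theorem, the action of the diagonal torus, and one identity supplied by a Seifert surface. It needs no group cohomology and no obstruction theory.
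\end{abstract}

\maketitle

\section{Introduction}

This article describes how irreducible representations of a knot group branch off from the abelian ones. Let $K$ be a knot in an integer homology $3$-sphere, with group $\Gamma$, abelianization $h\colon\Gamma\to\Z$ and Alexander polynomial $\Delta_K$. Fix $n\ge2$. We write $R_n(\Gamma)$ for the affine scheme of representations $\Gamma\to\SL(n,\C)$, see \cite{LM}. The representations that factor through $h$ form a closed subvariety $R_n(\Z)\cong\SL(n,\C)$.

Let $D=\diag(\lambda_1,\dots,\lambda_n)\in\SL(n,\C)$ have distinct eigenvalues, and put $\rho_D(\gamma)=D^{h(\gamma)}$. Our standing hypothesis is
\begin{equation}\tag{H}\label{H}
\begin{gathered}
\alpha_i:=\lambda_i/\lambda_{i+1}\ \text{ is a simple root of $\Delta_K$ for } 1\le i\le n-1,\\
\Delta_K(\lambda_a/\lambda_b)\ne0\ \text{ whenever } |a-b|\ge2 .
\end{gathered}
\end{equation}
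We give a new proof of the following result of L.~Ben Abdelghani and M.~Heusener.

\begin{thm}[{\cite[Theorem~1.1]{BH}}]\label{thm:main}
Assume \eqref{H}. Exactly one algebraic component $R^{(n)}_D$ of $R_n(\Gamma)$ contains both $\rho_D$ and an irreducible representation. Its dimension is $n^2+n-2$. The scheme $R_n(\Gamma)$ is reduced at $\rho_D$, and $R^{(n)}_D$ is smooth at $\rho_D$. The subvariety $R_n(\Z)$ is also a component, and it meets $R^{(n)}_D$ transversally along the orbit of $\rho_D$.
\end{thm}

Transversality means that, at each point of the orbit, the tangent spaces of the two components span the Zariski tangent space of $R_n(\Gamma)$ and intersect in the tangent space of the orbit. We shall read off Theorem~\ref{thm:main} from a stronger statement.

\begin{thm}\label{thm:normal}
Assume \eqref{H}. As a complex analytic space, with its scheme structure, the germ of $R_n(\Gamma)$ at $\rho_D$ is isomorphic to the germ at the origin of
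\[
\big\{(N,x,y,f)\in\C^{n^2-n}\times(\C^{n-1})^3\ \big|\ x_if_i=y_if_i=0,\ \ 1\le i\le n-1\big\}.
\]
In these coordinates $R_n(\Z)$ is $\{x=y=0\}$, the orbit of $\rho_D$ is $\{x=y=f=0\}$, and a representation is irreducible if and only if $x_iy_i\ne0$ for all $i$.
\end{thm}

Up to a linear change of variables, these are the equations found in \cite{BH} for the tangent cone at $\rho_D$. The new point is that they define the germ itself, and that this can be seen directly. We diagonalize the meridian and solve all but $2(n-1)$ of the equations by the implicit function theorem. Torus symmetry forces the remaining ones to have the shape $x_if_i=0$ and $y_ig_i=0$. Finally, the two sides of a Seifert surface have the same boundary, and this allows us to replace $g_i$ by $f_i$.

The link between roots of $\Delta_K$ and non-abelian representations goes back to G.~Burde \cite{Burde} and G.~de~Rham \cite{deRham}. Irreducible deformations at a simple root were obtained for $\mathrm{SU}(2)$ by C.~Frohman and E.~Klassen \cite{FK}, who worked with a Seifert surface. The case $n=2$ of Theorem~\ref{thm:main} is due to M.~Heusener, J.~Porti and E.~Su\'arez \cite{HPS}; see also \cite{HP}. Multiple roots, which we do not consider, are studied in rank one in \cite{Herald,HK,Liu}. For general $n$, the proof in \cite{BH} computes the twisted cohomology of an auxiliary triangular representation and applies a smoothness criterion from \cite{HM}. It then determines the quadratic cone at $\rho_D$ through cup products and integrates each of its components. None of these steps is used here.

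Our tools are classical. The presentation of $\Gamma$ is the one used by X.-S.~Lin \cite{Lin}. The elimination is an equivariant Lyapunov--Schmidt reduction. The idea that a conserved quantity makes one of the reduced equations redundant is borrowed from proofs of the Lyapunov center theorem, see \cite{Schmidt,GMSD}.

The normal form also gives the other results stated in the introduction of \cite{BH}. In the next corollary, the lower bound and part (2) are proved in \cite{BH}, and the upper bound is conjectured in \cite[\S5.1]{BH}.

\begin{cor}\label{cor:cone}
Assume \eqref{H}.
\begin{enumerate}
\item For $0\le k\le n-1$, at least one and at most $\binom{n-1}{k}$ components of dimension $n^2-1+k$ pass through $\rho_D$. No other dimension occurs.
\item A cocycle $U\in Z^1(\Gamma;\Ad\rho_D)$ is tangent to an analytic path of representations if and only if $[U\smallsmile U]$ vanishes in $H^2(\Gamma;\Ad\rho_D)$.
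\end{enumerate}
\end{cor}

\medskip
\noindent\emph{Plan of the article.} Section~\ref{sec:background} sets up the presentation of $\Gamma$ and the identity coming from the longitude. Theorem~\ref{thm:normal} is proved in Section~\ref{sec:diagonal}, and Theorem~\ref{thm:main} and Corollary~\ref{cor:cone} in Section~\ref{sec:proof}. Section~\ref{sec:character} is not needed for these proofs; it deduces a normal form for the character variety, which contains \cite[Theorem~1.3]{BH}.

\section{Notations and background results}\label{sec:background}

\subsection{A presentation of the knot group}
The following lemma is standard (compare \cite{Lin} for knots in $S^3$). We write $[u,v]=uvu^{-1}v^{-1}$.

\begin{lemma}\label{lem:pres}
The group $\Gamma$ has a presentation
\[
\Gamma=\langle\mu,s_1,\dots,s_{2d}\mid \mu p_k\mu^{-1}=q_k,\ 1\le k\le 2d\rangle,\qquad h(\mu)=1,\quad h(s_k)=0,
\]
where $p_k$ and $q_k$ lie in the free group on $s_1,\dots,s_{2d}$ and satisfy, in that free group,
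\begin{equation}\label{eq:longitude}
\prod_{k=1}^d[p_{2k-1},p_{2k}]=\prod_{k=1}^d[q_{2k-1},q_{2k}] .
\end{equation}
\end{lemma}

\begin{proof}
Cut the exterior of $K$ along a connected Seifert surface. The resulting manifold has connected boundary, and it is a handlebody with $2$-handles attached. Slide the ends of their cocores to the positive side of the surface, and tube the surface along these arcs. This removes the $2$-handles and adds a $1$-handle for the inside of each tube. We get a Seifert surface $\Sigma$, of genus $d$ say, such that the exterior cut along $\Sigma$ is a handlebody. Its boundary consists of two copies of $\Sigma$ and an annulus $\partial\Sigma\times[0,1]$. So its fundamental group is free on $2d$ generators $s_k$, and $h(s_k)=0$.

Take a base point $*\in\partial\Sigma$ and a basis of $\pi_1(\Sigma,*)$ whose product of commutators is $\partial\Sigma$. Let $p_k$ and $q_k$ be its images in the two copies of $\Sigma$, the base points being joined by $*\times[0,1]$. This arc closes up to a meridian $\mu$, and van Kampen's theorem gives the presentation. The two sides of \eqref{eq:longitude} are homotopic across the annulus.
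\end{proof}

\subsection{The Alexander matrix}
Let $P_{kl}$ and $Q_{kl}$ be the exponent sums of $s_l$ in $p_k$ and $q_k$. By Fox calculus, the $2d\times2d$ matrix
\[
L(t)=Q-tP
\]
presents the Alexander module, so $\det L(t)=\Delta_K(t)$ up to a factor $\pm t^m$. Recall that $\Delta_K(1)=\pm1$, and that $\Delta_K(t^{-1})=\Delta_K(t)$ up to such a factor. Hence \eqref{H} has the following consequences.
\begin{itemize}
\item If $|a-b|\ne1$, then $L(\lambda_a/\lambda_b)$ is invertible. This includes the case $a=b$.
\item If $|a-b|=1$, then $\det L$ has a simple zero at $\lambda_a/\lambda_b$. In particular $L(\lambda_a/\lambda_b)$ has rank $2d-1$.
\end{itemize}

\subsection{The longitude}
From now on functions are holomorphic germs at the origin, and $O(m)$ stands for terms of order at least $m$. Put $\E=M_n(\C)^{2d}$. For $A=(A_1,\dots,A_{2d})\in\E$, let $A^{ab}\in\C^{2d}$ be the column formed by the $(a,b)$ entries of the $A_k$. The diagonal torus $\T\subset\SL(n,\C)$ acts on $\E$ by conjugation: $\tau=\diag(\tau_1,\dots,\tau_n)$ multiplies $A^{ab}$ by $\tau_a/\tau_b$.

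Substituting $I+A_l$ for $s_l$ in the words $p_k$ and $q_k$ gives matrices $I+\bp(A)_k$ and $I+\bq(A)_k$. This defines $\T$-equivariant germs $\bp,\bq\colon\E\to\E$ with
\begin{equation}\label{eq:pq}
\bp(A)^{ab}=PA^{ab}+O(2),\qquad \bq(A)^{ab}=QA^{ab}+O(2).
\end{equation}
For $1\le i\le n-1$, let $\Phi_i(A)$ be the sum of the first $i$ diagonal entries of the matrix $\prod_{k=1}^d[I+A_{2k-1},I+A_{2k}]-I$. The function $\Phi_i$ is $\T$-invariant, and \eqref{eq:longitude} gives
\begin{equation}\label{eq:conserved}
\Phi_i\circ\bp=\Phi_i\circ\bq .
\end{equation}
Let $\omega(u,v)=\sum_{k=1}^d(u_{2k-1}v_{2k}-u_{2k}v_{2k-1})$ be the standard symplectic form on $\C^{2d}$. Since $[I+A_1,I+A_2]=I+A_1A_2-A_2A_1+O(3)$, the $a$-th diagonal entry above is $\sum_b\omega(A^{ab},A^{ba})+O(3)$. In the sum over $a\le i$, the terms with $b\le i$ cancel by antisymmetry. Thus
\begin{equation}\label{eq:Phi}
\Phi_i(A)=\sum_{a\le i<b}\omega(A^{ab},A^{ba})+O(3).
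\end{equation}

\begin{lemma}\label{lem:pairing}
Let $\alpha$ be a simple root of $\Delta_K$. If $0\ne\xi\in\ker L(\alpha)$ and $v\notin\im L(\alpha^{-1})$, then $\omega(Q\xi,v)\ne0$.
\end{lemma}

\begin{proof}
Comparing quadratic terms in \eqref{eq:conserved} shows that $\omega(Pu,Pu')=\omega(Qu,Qu')$ for all $u,u'\in\C^{2d}$. We have $Q\xi=\alpha P\xi$, and this vector is non-zero because $Q-P$ is invertible. For every $u$,
\[
\omega\big(Q\xi,L(\alpha^{-1})u\big)=\omega(Q\xi,Qu)-\omega(P\xi,Pu)=0 .
\]
So the hyperplane $\im L(\alpha^{-1})$ is the kernel of the non-zero linear form $\omega(Q\xi,\cdot)$.
\end{proof}

\subsection{Algebraic components and analytic branches}\label{sec:gaga}
We use the following general facts, see \cite[\S2]{Serre}. The local ring of a complex affine scheme at a point embeds in its analytic local ring, and the two rings have the same completion. An irreducible variety has the same analytic dimension at every point, and its non-empty Zariski open subsets are dense in the classical topology. It follows that each analytic branch of a scheme at a point lies in exactly one algebraic component, which has the same dimension, and that the germ of a component is the union of the branches it contains.

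\section{The diagonal representation}\label{sec:diagonal}

In this section we prove Theorem~\ref{thm:normal}.

\subsection{The equations}
The determinant of a representation, over any $\C$-algebra, factors through $h$. Hence $R_n(\Gamma)$ is the subscheme of $\SL(n,\C)\times\GL(n,\C)^{2d}$ defined by the relations of Lemma~\ref{lem:pres}, and $\rho_D$ is the point $(D,I,\dots,I)$.

For $M=\diag(m_1,\dots,m_n)\in\T$ near $D$, the functions $z_i=m_i/m_{i+1}-\alpha_i$ are local coordinates. Let $N\in\C^{n^2-n}$ range over the matrices with zero diagonal. The eigenvalues of $D$ are distinct, so $(N,M)\mapsto e^NMe^{-N}$ has bijective differential at $(0,D)$. Therefore
\[
\mu\mapsto e^NMe^{-N},\qquad s_k\mapsto e^N(I+A_k)e^{-N}
\]
defines local coordinates $(N,z,A)$ on $\SL(n,\C)\times\GL(n,\C)^{2d}$, centred at $\rho_D$. In these coordinates the relations do not involve $N$, and they read
\[
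F(z,A):=\bq(A)-M\bp(A)M^{-1}=0 .
\]
The map $F$ is $\T$-equivariant, where $\T$ acts trivially on $z$. By \eqref{eq:pq},
\begin{equation}\label{eq:F}
F^{ab}=L(m_a/m_b)\,A^{ab}+(\text{terms of degree at least two in }A).
\end{equation}

\subsection{Elimination}
For each pair $(a,b)$ with $|a-b|=1$, choose a minor $\nu(t)$ of $L(t)$ of size $2d-1$ which does not vanish at $\lambda_a/\lambda_b$. The omitted column marks one coordinate of $A^{ab}$. The omitted row marks one component of $F^{ab}$, and hence a standard basis vector $v$ of $\C^{2d}$. If $u_*$ denotes the marked coordinate of $u\in\C^{2d}$, then Cramer's rule gives
\begin{equation}\label{eq:cramer}
L(t)u=cv\quad\Longrightarrow\quad u_*\det L(t)=\pm c\,\nu(t).
\end{equation}
For $(a,b)=(i,i+1)$ we call the marked coordinate $x_i$ and the marked vector $v_i^+$. For $(a,b)=(i+1,i)$ we call them $y_i$ and $v_i^-$. Taking $c=1$ and $t=\alpha_i^{-1}$ in \eqref{eq:cramer}, we see that
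\begin{equation}\label{eq:notimage}
v_i^-\notin\im L(\alpha_i^{-1}).
\end{equation}

By \eqref{eq:F}, the Jacobian at the origin of the unmarked components of $F$ with respect to the unmarked coordinates of $A$ is block diagonal with invertible blocks. By the implicit function theorem, the unmarked equations define a smooth graph $A=A(x,y,z)$. Uniqueness of the solution shows that $A(0,0,z)=0$ and that $A(x,y,z)$ is $\T$-equivariant. From now on $A$ and $F$ are restricted to this graph and regarded as functions of $(x,y,z)$.

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item For $a\le i<b$, the vector $A^{ab}$ is divisible by $x_i$, and $A^{ba}$ is divisible by $y_i$.
\item There are $\T$-invariant functions $f_i$ and $g_i$ with
\[
F^{i,i+1}=x_if_i\,v_i^+,\qquad F^{i+1,i}=y_ig_i\,v_i^-,
\]
and all other $F^{ab}$ vanish. At the origin $f_i=g_i=0$, and both $df_i$ and $dg_i$ are non-zero multiples of $dz_i$.
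\item We have $A^{i,i+1}=x_i\xi_i+O(2)$ with $0\ne\xi_i\in\ker L(\alpha_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $\tau\in\T$ multiplies $x_i$ by $\tau_i/\tau_{i+1}$ and $y_i$ by the inverse, and these $n-1$ characters are independent. Put $w=(x_1y_1,\dots,x_{n-1}y_{n-1})$, and let $a<b$. Comparing monomials, we see that a function of weight $\tau_a/\tau_b$ is $x_a\cdots x_{b-1}$ times a function of $(w,z)$. Likewise a function of weight $\tau_b/\tau_a$ is $y_a\cdots y_{b-1}$ times a function of $(w,z)$.

This proves (1) and the formulas in (2), with $f_i=f_i(w,z)$ and $g_i=g_i(w,z)$. It also gives $A^{i,i+1}=x_i\eta_i(w,z)$, where the marked coordinate of $\eta_i$ is $1$. The terms of \eqref{eq:F} that are linear in $(x,y)$ yield
\[
L(\alpha_i+z_i)\,\eta_i(0,z)=f_i(0,z)\,v_i^+ .
\]
By \eqref{eq:cramer}, $f_i(0,z)=\pm(\det L/\nu)(\alpha_i+z_i)$. This is $z_i$ times a unit, because the root $\alpha_i$ is simple. The same argument applies to $g_i$, with $(\alpha_i+z_i)^{-1}$ in place of $\alpha_i+z_i$. Since $w=O(2)$, this proves (2). For (3) take $\xi_i=\eta_i(0,0)$.
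\end{proof}

By Lemma~\ref{lem:weights}, the functions $(x,y,f)$ are local coordinates on the graph, and the equations that remain are $x_if_i=y_ig_i=0$.

\subsection{The remaining equations}
Let $\mathfrak a$ be the ideal $(x_1f_1,\dots,x_{n-1}f_{n-1})$ of $\C\{x,y,f\}$.

\begin{prop}\label{prop:key}
For each $i$ there is a unit $u_i$ such that $g_i\equiv u_if_i \pmod{\mathfrak a}$.
\end{prop}

\begin{proof}
Put $B=\bq(A)$, so that $B-F=M\bp(A)M^{-1}$. Since $\Phi_i$ is $\T$-invariant, \eqref{eq:conserved} gives $\Phi_i(B-F)=\Phi_i(B)$. Let $\partial_j$ be the derivative on $\E$ in the direction whose $(j+1,j)$ entry is $v_j^-$ and whose other entries vanish. By Lemma~\ref{lem:weights}(2),
\begin{equation}\label{eq:syzygy}
0=\int_0^1 (d\Phi_i)_{B-\theta F}(F)\,d\theta\ \equiv\ \sum_j C_{ij}\,y_jg_j \pmod{\mathfrak a},
\end{equation}
where
\[
C_{ij}=\int_0^1(\partial_j\Phi_i)(B-\theta F)\,d\theta .
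\]
As $\Phi_i$ is invariant and $B-\theta F$ is equivariant, $C_{ij}$ has weight $\tau_j/\tau_{j+1}$. Hence $C_{ij}=c_{ij}x_j$ for some function $c_{ij}$.

We have $F=O(2)$ and $B^{j,j+1}=x_jQ\xi_j+O(2)$. So \eqref{eq:Phi} gives
\[
c_{ij}(0)=\delta_{ij}\,\omega(Q\xi_j,v_j^-).
\]
By Lemma~\ref{lem:pairing} and \eqref{eq:notimage}, the matrix $(c_{ij})$ is invertible. Therefore \eqref{eq:syzygy} implies that $x_iy_ig_i\in\mathfrak a$ for every $i$.

Now expand $g_i$ as a power series in $(x,y,f)$. Every monomial of $x_iy_ig_i$ is divisible by some $x_jf_j$. So every monomial of $g_i$ is divisible either by $f_i$ or by some $x_jf_j$ with $j\ne i$. Thus $g_i\equiv u_if_i\pmod{\mathfrak a}$ for some function $u_i$. The elements of $\mathfrak a$ are $O(2)$, whereas $dg_i\ne0$ at the origin. Hence $u_i(0)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
By Proposition~\ref{prop:key}, the functions $x_if_i$ and $y_ig_i$, $1\le i\le n-1$, generate the same ideal as the functions $x_if_i$ and $y_if_i$. This is the normal form.

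A representation lies in $R_n(\Z)$ if and only if $A=0$, that is, $x=y=0$. It is then conjugate to $\rho_D$ if and only if $z=0$, that is, $f=0$.

To decide irreducibility we may assume that $N=0$. Let $e_1,\dots,e_n$ be the standard basis of $\C^n$. By Lemma~\ref{lem:weights}(1), the subspace $\langle e_{i+1},\dots,e_n\rangle$ is invariant if $x_i=0$, and $\langle e_1,\dots,e_i\rangle$ is invariant if $y_i=0$. Conversely, suppose that all $x_iy_i\ne0$. An invariant subspace $W$ is spanned by some of the $e_i$, because $M$ is diagonal with distinct eigenvalues. Now $x_i$ is the $(i,i+1)$ entry of the image of a generator, and $y_i$ is the $(i+1,i)$ entry of the image of a generator. So $e_i\in W$ if and only if $e_{i+1}\in W$, and $W$ is $0$ or $\C^n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ideal of Theorem~\ref{thm:normal} is generated by square-free monomials, so it is radical. Hence $R_n(\Gamma)$ is reduced at $\rho_D$. Its branches there are the coordinate subspaces
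\[
V_J=\{f_i=0\text{ for }i\in J,\quad x_j=y_j=0\text{ for }j\notin J\},\qquad J\subset\{1,\dots,n-1\},
\]
and $\dim V_J=n^2-1+|J|$. We apply the facts recalled in Subsection~\ref{sec:gaga}.

Let $R^{(n)}_D$ be the component containing the branch $\{f=0\}$. No other branch has dimension $n^2+n-2$, so $\{f=0\}$ is the whole germ of $R^{(n)}_D$. Thus $R^{(n)}_D$ has dimension $n^2+n-2$ and is smooth at $\rho_D$. It contains irreducible representations, namely the points with all $x_iy_i\ne0$.

On each of the other branches some $x_j$ vanishes. So any other component through $\rho_D$ consists of reducible representations near $\rho_D$. Irreducibility is a Zariski open condition, so such a component contains no irreducible representation at all.

The germ of the irreducible variety $R_n(\Z)$ is the branch $V_\emptyset=\{x=y=0\}$, so $R_n(\Z)$ is a component. The subspaces $\{x=y=0\}$ and $\{f=0\}$ span the whole coordinate space, which is the Zariski tangent space at $\rho_D$. Their intersection $\{x=y=f=0\}$ is the germ of the orbit. This proves transversality at $\rho_D$. As $\SL(n,\C)$ is connected, conjugation preserves each component, and transversality holds along the whole orbit.
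\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cone}]
Part (1) holds because exactly $\binom{n-1}{k}$ branches have dimension $n^2-1+k$.

For (2), recall that $Z^1(\Gamma;\Ad\rho_D)$ is the Zariski tangent space at $\rho_D$ \cite{LM}. The class of $[U\smallsmile U]$ vanishes if and only if $U$ extends to a representation over $\C[\epsilon]/(\epsilon^3)$ \cite{Goldman}. An analytic path tangent to $U$ provides such an extension. Conversely, if $U=(\dot N,\dot x,\dot y,\dot f)$ extends, then the coefficients of $\epsilon^2$ in the equations give $\dot x_i\dot f_i=\dot y_i\dot f_i=0$. The line spanned by $U$ then satisfies the equations of Theorem~\ref{thm:normal}, and it is the required path.
\end{proof}

\section{Local structure of the character variety}\label{sec:character}

Let $\pi\colon R_n(\Gamma)\to X_n(\Gamma)=R_n(\Gamma)\git\SL(n,\C)$ be the quotient map. Put $\chi_D=\pi(\rho_D)$, $X_n(\Z)=\pi(R_n(\Z))$ and $X^{(n)}_D=\pi(R^{(n)}_D)$. Let $\overline{X^{irr}}$ be the closure of the Zariski open set of irreducible characters.

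\begin{thm}\label{thm:char}
Assume \eqref{H}.
\begin{enumerate}
\item The germ of $X_n(\Gamma)$ at $\chi_D$ is isomorphic to $\{(w,f)\in\C^{2(n-1)}\mid w_if_i=0\text{ for all }i\}$, in such a way that $\pi$ is given by $w_i=x_iy_i$.
\item The germ of $X_n(\Z)$ is $\{w=0\}$, and the germs of $X^{(n)}_D$ and $\overline{X^{irr}}$ both equal $\{f=0\}$. In particular $X_n(\Z)$ and $X^{(n)}_D$ are components of dimension $n-1$, smooth at $\chi_D$, and their tangent spaces there meet only in $0$.
\item Let $\rho$ be an upper triangular representation with diagonal part $\rho_D$, whose $n-1$ superdiagonal cocycles are not coboundaries. Then conjugation and $d\pi$ give an exact sequence
\[
0\to\mathfrak{sl}(n,\C)\to T_\rho R_n(\Gamma)\to T_{\chi_D}\overline{X^{irr}}\to0 ,
\]
and hence $H^1(\Gamma;\Ad\rho)\cong T_{\chi_D}\overline{X^{irr}}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $S$ be the affine scheme of representations that send $\mu$ to a diagonal matrix with distinct eigenvalues. Its germ at $\rho_D$ is $\{N=0\}$. Let $\widetilde\T$ be the normalizer of $\T$. The open part of $R_n(\Gamma)$ where $\mu$ has distinct eigenvalues is $\SL(n,\C)\times^{\widetilde\T}S$. So the corresponding open part of $X_n(\Gamma)$ is the quotient of $S\git\T$ by the Weyl group $\widetilde\T/\T$. This group acts freely, because it permutes the eigenvalues of $\mu$. Hence $S\git\T\to X_n(\Gamma)$ is \'etale.

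The algebra of $S$ is generated by finitely many weight vectors vanishing at the fixed point $\rho_D$. The invariant monomials in these generators form a finitely generated monoid, so an invariant monomial of large degree is a product of many non-constant invariant monomials. Consequently, taking $\T$-invariants commutes with completion at $\rho_D$, and
\[
\widehat{\mathcal O}_{X_n(\Gamma),\chi_D}\cong\big(\C[[x,y,f]]/(x_if_i,y_if_i)_i\big)^{\T}=\C[[w,f]]/(w_if_i)_i .
\]
Regular functions on $X_n(\Gamma)$ pull back to convergent series in $(w,f)$. Thus $\pi$ factors through an analytic map from $\{w_if_i=0\}$ to $X_n(\Gamma)$. This map is an isomorphism on completed local rings, hence an isomorphism of germs.

(2) Every small point $(w,f)$ of the model lifts to a representation with $x_i=y_i=\sqrt{w_i}$. So the irreducible characters near $\chi_D$ are those with $f=0$ and all $w_i\ne0$, and the germ of $\overline{X^{irr}}$ is $\{f=0\}$. The closed irreducible set $X^{(n)}_D$ contains this germ and lies in $\overline{X^{irr}}$, so it has the same germ. Finally, $X_n(\Z)\cong\C^{n-1}$ is smooth and contains the branch $\{w=0\}$, which is therefore its germ.

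(3) Conjugating by a unipotent upper triangular matrix, we may assume that $\rho(\mu)=D$. Conjugating by $\T$, we may then assume that $\rho$ is as close to $\rho_D$ as we wish. At $\rho$ we have $N=0$ and $y=z=0$, so $f=0$. Moreover $x_i\ne0$ for all $i$, since otherwise the $i$-th superdiagonal cocycle would vanish by Lemma~\ref{lem:weights}(1).

Near $\rho$ the scheme is therefore the manifold $\{f=0\}$, and $d\pi=(x_i\,dy_i)_i$ at $\rho$. This map is onto $T_{\chi_D}\overline{X^{irr}}$, and its kernel is tangent to the submanifold $\{y=f=0\}$ of dimension $n^2-1$. Conjugation by $\T$ and by $e^N$ moves $x$ and $N$ freely, so near $\rho$ this submanifold lies in the orbit of $\rho$. Hence $\mathfrak{sl}(n,\C)$ maps isomorphically onto the kernel.
\end{proof}

\end{document}
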